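# LONG-TERM BEHAVIOR OF THE PORTFOLIO MINIMIZING A "DOWN-SIDE" RISK OR A GENERAL LOSS

Claude

*Autonomous unpublished manuscript*

A risk-sensitive portfolio is known to attain the best exponential decay rate of the probability of missing a target growth rate. We determine the portfolio that actually minimizes this probability, for a large horizon, in the incomplete multidimensional linear Gaussian model. It starts as the risk-sensitive portfolio predicted by duality. Its risk aversion then increases along an explicit deterministic curve and becomes infinite at a fixed fraction of the horizon. We derive this from a turnpike theorem for general losses, which may depend on the horizon and need not resemble a power. We also prove, uniformly over all losses whose elasticity lies in a given compact range, that the optimal portfolio is a risk-sensitive portfolio during almost the whole investment period.

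**1. Introduction.** A long-term investor is often judged by whether a prescribed growth rate $k$ is reached. If $X$ is the wealth in units of the bank account and $X_0=1$, the corresponding problem is

$$\min P(X_T<e^{kT}).\tag{1.1}$$

Risk-sensitive asset management [1, 6, 15] treats the more tractable problem

$$\min E[X_T^\gamma],\qquad \gamma<0.\tag{1.2}$$

In a market driven by an ergodic factor $Y$, the value of (1.2) is of order $e^{T\chi(\gamma)}$, and its solution approaches a stationary portfolio $\pi_\gamma(Y_t)$.

After Pham's work [18] on up-side chance, Hata, Nagai and Sheu [10] connected the two problems in the linear Gaussian model. They proved that (1.1) has the exponential rate

$$\Pi(k)=\inf_{\gamma<0}\{\chi(\gamma)-\gamma k\},\tag{1.3}$$

and that the solution of (1.2) attains this rate when $\gamma$ is the minimizer $\gamma(k)$. Nagai [17], Puhalskii and Stutzer [20] and Puhalskii [19] extended the duality to nonlinear diffusion models.

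In [10], as in Stutzer [22], the duality is read as a statement about behavior: an investor with target $k$ acts like a power investor with parameter $\gamma(k)$. An exponential rate cannot establish this. One may invest half of the capital according to (1.2) and the other half arbitrarily, and the rate is still attained. Two questions therefore remain. What does the minimizer of (1.1) do? And why should the portfolios $\pi_\gamma$ matter to an investor whose criterion is not a power?

A formal calculation suggests the answers. Let $L_T$ be a decreasing loss with $L_T(e^{\alpha T})\simeq e^{T\ell(\alpha)}$. In view of (1.3), we expect

$$\frac1T\log\min E[L_T(X_T)]\simeq\max_k\{\ell(k)+\Pi(k)\}.\tag{1.4}$$

The maximizer $k$ is the outcome that the investor fears most, and one may guess that she holds $\pi_{\gamma(k)}$. That outcome is rare, however. On a typical path her wealth grows faster than $k$, the maximizer for the remaining period moves, and her risk parameter should move with it.

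We prove this picture in the model of [10].

* If the maximizer in (1.4) is unique and interior, the optimal portfolio converges to $\pi_{\gamma(k)}$ on bounded time intervals (Theorem 2.1).
* Even if the loss has no asymptotic form, bounds on its elasticity force the optimal portfolio to be close to some $\pi_\gamma$ on almost every time window in $[0,T]$ (Theorem 2.2).
* For (1.1), the reading in [10] is correct at the beginning, and also conditionally on a shortfall. On typical paths it is not correct. The parameter decreases from $\gamma(k)$ to $-\infty$, and the target is locked in at time $s^*T$ for an explicit $s^*<1$ (Theorem 2.3).

Statements of the first kind are called turnpike theorems. The classical results [9, 12, 5] concern a fixed utility $U$ that resembles a power at infinity, typically in the sense that $U'$ is regularly varying. In incomplete markets with factors, the closest work is that of Guasoni, Kardaras, Robertson and Xing [8] and of Robertson and Xing [21]. They assume $U'(x)/x^{\gamma-1}\to1$, and their explicit turnpikes describe a bounded initial interval. Here the criterion may vary with $T$, its parameter need not be given in advance, and the whole horizon is described. For a fixed utility, the condition at infinity reduces to $\log|U(x)|/\log x\to\gamma$. On the other hand, [8, 21] allow $\gamma\ge0$ and some nonlinear factors, which we do not treat.

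For (1.1) itself, explicit solutions are known when the coefficients are deterministic [14, 3]. Föllmer and Leukert [7] characterize the solution in general by a possibly randomized test. A verification theorem for goal-reaching problems with factors appears in [16]. To our knowledge, the long-term behavior of the minimizer has not been identified in an incomplete factor model.

Our proof needs no smoothness of the fully nonlinear Bellman equation. A perturbation of the Brownian motion, in the manner of Bismut [2], shows that every optimal portfolio solves the linear forward–backward system of the power problem, with the constant parameter replaced by a martingale. We estimate this system by the monotonicity method of Hu and Peng [11]. An entropy argument, in the spirit of Csiszár [4], then shows that the martingale barely moves. Weighting the probability by the terminal utility is an idea also used in [8].

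Section 2 gives the model, six propositions and the theorems. Section 3 derives the theorems from the propositions, and Section 4 proves the propositions.

## 2. The problem and main results.

2.1. *Down-side risk problem.* There is a bank account with rate $r\ge0$, and there are $m$ stocks with returns $(a+AY_t)\,dt+\Sigma\,dW_t$. The $n$ factors satisfy

$$dY_t=(b+BY_t)\,dt+\Lambda\,dW_t,\qquad Y_0=y.$$

Here $W$ is an $(m+n)$-dimensional Brownian motion with its augmented filtration, and $E_t$ denotes conditional expectation. We assume throughout:

(A1) $\Sigma\Sigma^*>0$.

(A2) $G:=B-\Lambda\Sigma^*(\Sigma\Sigma^*)^{-1}A$ is stable.

(A3) $(B,\Lambda)$ is controllable.

(A4) $B$ is stable, and $a+Ay-r\mathbf 1$ is not identically zero.

The first three conditions are those of [10], where stability of $B$ is also used to compute $\chi'(0-)$.

After an orthogonal change of $W$, we may suppose that $\Sigma=((\Sigma\Sigma^*)^{1/2},0)$. We split $W=(W^1,W^2)$, $\Lambda=(\Lambda_1,\Lambda_2)$ and vectors $\mu=(\mu_1,\mu_2)\in\mathbb R^{m+n}$ accordingly. Put

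$$\theta(y)=(\Sigma\Sigma^*)^{-1/2}(a+Ay-r\mathbf 1),\qquad \Theta=D\theta,$$

so that $G=B-\Lambda_1\Theta$. We often write $\theta$ for $\theta(Y_t)$. Let $\mathcal L$ be the generator of $Y$ and $\mathfrak m$ its invariant law, and let

$$k^*=\tfrac12\int|\theta|^2\,d\mathfrak m>0 .$$

A *wealth process* is a nonnegative process $X=X_0+\int\varphi\cdot(\theta\,dt+dW^1)$. Its portfolio is $\pi=\varphi/X$, with $\pi=0$ after $X$ hits zero. The proportions held in the stocks are $(\Sigma\Sigma^*)^{-1/2}\pi$. Every wealth process is a local martingale under the measure $Q$ for which $(W^1+\int\theta\,dt,W^2)$ is a Brownian motion. A *deflator* is a process

$$Z=Z_0\,\mathcal E\Big(-\int\theta\cdot dW^1-\int\nu\cdot dW^2\Big),\qquad Z_0>0 .$$

The product of a wealth process and a deflator is a supermartingale.

In (1.1) we may stop trading when the target is reached, so we minimize over wealth processes with $X_0=1$ and $X\le e^{kT}$. Since wealth is discounted, our $k$ is $k-r$ in [10]. We use a strict inequality and allow zero wealth so that the minimum is attained.

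2.2. *Portfolio optimization problem.* For $\gamma<0$, put $\bar p=-\gamma/(1-\gamma)\in(0,1)$. The Bellman equation of (1.2) is

$$\partial_tv+\mathcal Lv+\tfrac12|\Lambda^*Dv|^2-\tfrac{\bar p}2|\theta+\Lambda_1^*Dv|^2=0.\tag{2.1}$$

We collect the facts that we use from [10]. They are in Propositions 2.1–2.3 and 2.5–2.7, Theorem 2.1, formulas (3.4)–(3.7) and Sections 4.2, 4.4 and 4.6 there.

PROPOSITION 2.1 [10].

(i) *Equation (2.1) with $v(T,\cdot)=0$ has a solution that is quadratic in $y$. Some wealth process with $X_0=1$ satisfies $EX_T^\gamma=e^{v(0,y)}\le1$.*

(ii) *There is a solution $\xi_\gamma(y)-\chi(\gamma)t$ of (2.1), with $\xi_\gamma$ quadratic, such that $v(0,0)/T\to\chi(\gamma)$. The coefficients of $Dv(t,\cdot)$ are bounded and tend to those of $D\xi_\gamma$ as $T-t\to\infty$.*

(iii) *Define*

$$\pi_\gamma=(1-\bar p)(\theta+\Lambda_1^*D\xi_\gamma),\qquad \mu_\gamma=\Lambda^*D\xi_\gamma+(\gamma\pi_\gamma,0).$$

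*Then the linear part $B_\gamma$ of the drift $b+By+\Lambda\mu_\gamma(y)$ is stable.*

(iv) *The functions $\chi$ and $\xi_\gamma$ are twice differentiable in $\gamma$. Let $\dot\xi=\partial_\gamma\xi_\gamma$, and let $\mathfrak m_\gamma$ be the invariant law for the drift in* (iii). *Then*

$$\chi'=\mathcal L\dot\xi+\Lambda\mu_\gamma\cdot D\dot\xi+\tfrac12|\pi_\gamma|^2,\qquad \chi-\gamma\chi'=-\tfrac12\int|\mu_\gamma|^2d\mathfrak m_\gamma,$$

$$\chi''=\int\big(|\Lambda_2^*D\dot\xi|^2+(1-\bar p)|\Lambda_1^*D\dot\xi+\pi_\gamma|^2\big)\,d\mathfrak m_\gamma .$$

(v) *We have $\chi(0-)=0$, $\chi'(0-)=k^*$ and $\chi'(-\infty)=0$. As $\gamma\to-\infty$, $D\xi_\gamma$ converges and $B_\gamma$ tends to a stable matrix.*

Note that $\pi_\gamma=\theta+\mu_{\gamma,1}$ and $\pi_{-\infty}=0$. By (A3), $\mathfrak m_\gamma$ is a nondegenerate Gaussian law.

We turn to general criteria. A *loss function* is a strictly convex $C^1$ function $L:(0,\infty)\to(0,\infty)$ with $L'(0+)=-\infty$, $L(\infty)=0$, and $L(x)=O(x^{-N})$ at zero for some $N$. Thus $-L$ is a utility that is bounded above.

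By Kramkov and Schachermayer [13], Theorem 2.2, a unique wealth process $X>0$ minimizes $EL(X_T)$ for given $X_0$. Moreover, there is a process $Z$ with $Z_T=-L'(X_T)$ such that $XZ$ is a martingale and $X'Z$ is a supermartingale for every wealth process $X'$. The derivative of the value with respect to $X_0$ is $-Z_0$. Since $Z=(XZ)/X$ is an Itô process, comparison of drifts shows that it is a deflator.

Define

$$u_t=E_tL(X_T),\qquad \Phi_t=u_t+X_tZ_t,\qquad \gamma_t=-\frac{X_tZ_t}{u_t},\qquad p_t=\frac{X_tZ_t}{\Phi_t}=\frac{-\gamma_t}{1-\gamma_t},$$

$$q_t=u_t^{-1}E_t\Big[L(X_T)\int_t^Te^{(s-t)G^*}\Theta^*dW^1_s\Big].$$

The process $\gamma_t$ is the elasticity of the value function with respect to wealth. It equals $\gamma$ when $L(x)=x^\gamma$. Define probability measures by $d\widehat P=(\Phi_T/\Phi_0)\,dP$ and $d\check P=(u_T/u_0)\,dP$. Since $p$ is a $\widehat P$-martingale, there are processes $\mu$ and $\rho$ with

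$$d\Phi=\Phi\,\mu\cdot dW,\qquad dp=\rho\cdot(dW-\mu\,dt).\tag{2.2}$$

By dynamic programming and uniqueness, the continuation of $X$ after time $t$ is optimal for the data $(T-t,X_t,Y_t)$. Hence $u_t,Z_t,\gamma_t,q_t$ are the initial values for that problem. We call this *restarting*. Restarting with wealth $x$ is equivalent to using wealth $1$ and the loss $L(x\,\cdot)$.

Let $T\to\infty$ along any sequence. Loss functions $L_T$ have *profile* $\ell$ if the following two conditions hold.

* The function $\ell:\mathbb R\to[-\infty,\infty)$ is nonincreasing and left-continuous, and $T^{-1}\log L_T(e^{\alpha T})\to\ell(\alpha)$ at its continuity points.
* For some $N\ge1$, $L_T(x)\le e^{NT}(x^{-N}+x^{-1/N})$ for all $x$ and $T$.

By Helly's theorem, any sequence satisfying the second condition has a subsequence with a profile.

2.3. *Main results.* We first state the propositions on which the theorems rest.

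PROPOSITION 2.2.

(i) *We have $\chi'>0$ and $\chi''>0$. Hence $\gamma(\cdot)=(\chi')^{-1}$ is a $C^1$ bijection from $(0,k^*)$ to $(-\infty,0)$. The function $\Pi$ is continuous on $[0,\infty)$, vanishes on $[k^*,\infty)$, and satisfies $\Pi'=-\gamma(\cdot)$ on $(0,k^*)$.*

(ii) *The typical growth rate*

$$g(k):=\int\big(\pi_{\gamma(k)}\cdot\theta-\tfrac12|\pi_{\gamma(k)}|^2\big)\,d\mathfrak m$$

*satisfies $(1+\Pi'(k))(g(k)-k)\ge k^*-k-\Pi(k)>0$ for $0<k<k^*$.*

(iii) *Let $|y|^2=o(T)$. Uniformly over wealth processes with $X_0=1$ and over deflators,*

$$P(X_T\le ce^{kT})\ge e^{T\Pi(k)-o(T)}\qquad(c>1,\ 0\le k<k^*),$$

$$P\big(Z_T/Z_0\ge e^{-T(k+\Pi(k))}\big)\le e^{T\Pi(k)+o(T)}\qquad(k>0).$$

PROPOSITION 2.3. *For every loss function, the optimal portfolio satisfies*

$$\pi=\theta+\mu_1+\rho_1/p,\qquad \mu_1=(1-p)\Lambda_1^*q-p\theta,\qquad \mu_2=\Lambda_2^*q+\rho_2/(1-p).\tag{2.3}$$

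*Moreover, $|q_0|\le C(1+|y|+\sqrt{\log(1-\gamma_0)})$, where $C$ depends only on the market.*

In particular,

$$\pi=(1-p)(\theta+\Lambda_1^*q)+\rho_1/p.\tag{2.4}$$

This is the formula for $\pi_\gamma$ as soon as $p=\bar p$, $q=D\xi_\gamma(Y)$ and $\rho=0$.

PROPOSITION 2.4. *Let $L_T$ have profile $\ell$, and let $X_0=1$ and $|y|^2=o(T)$. Suppose that $S=\max_{[0,\infty)}(\ell+\Pi)$ is finite and attained at some $k\in(0,k^*)$.*

(i) *We have $T^{-1}\log u_0\to S$.*

*Suppose in addition that $k$ is the only maximizer, and put $\gamma=\gamma(k)$.*

(ii) *We have $\gamma_0\to\gamma$ and $|q_0-D\xi_\gamma(y)|=o(1+|y|)$.*

(iii) *For each $s<1$, in $\check P$-probability,*

$$\frac1T\int_0^{sT}|\pi_t-\pi_\gamma(Y_t)|^2dt+\frac1T\sup_{t\le sT}|\log X_t-kt|\to0 .$$

This holds along arbitrary sequences. Its conclusions are therefore uniform over compact families of restart data.

PROPOSITION 2.5. *Fix $h>0$ and a compact interval $I\subset(-\infty,0)$. Let $\sigma\le h\wedge T$ be a stopping time with $\gamma_t\in I$ for $t<\sigma$.*

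(i) *We have $E\int_0^\sigma|\pi_t|^2dt\le C(1+|y|^2)$, where $C$ depends only on the market, $h$ and $I$.*

(ii) *In the situation of Proposition 2.4(ii), with $y$ bounded,*

$$E\int_0^\sigma|\pi_t-\pi_\gamma(Y_t)|^2dt\to0,$$

*and $\sup_{t\le h}|\gamma_t-\gamma|\to0$ in $P$-probability.*

To treat (1.1), we use the loss functions

$$L^\varepsilon(x)=\tfrac12\Big(\sqrt{(1-x)^2+\varepsilon^2}+1-x\Big)+\frac{\varepsilon}{1+\sqrt x},\qquad 0<\varepsilon\le1 .$$

They satisfy $0\le L^\varepsilon(x)-(1-x)^+\le C\varepsilon/(1+\sqrt x)$.

PROPOSITION 2.6. *Fix $T$ and $X_0\in(0,1)$. Exactly one $[0,1]$-valued wealth process $X$ minimizes $P(X_T<1)$, and it satisfies $X_T\in\{0,1\}$. Let $X^\varepsilon$ be optimal for $L^\varepsilon$. As $\varepsilon\to0$, the process $X^\varepsilon$ stopped on reaching $1$ converges to $X$ as a square-integrable $Q$-martingale. The corresponding measures $\check P$ converge in total variation to $P(\,\cdot\mid X_T<1)$.*

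We now state the theorems. In each of them $y$ is fixed, and $\pi^T$ is the exactly optimal portfolio for the horizon $T$.

THEOREM 2.1. *Let $L_T$ have profile $\ell$ and let $X_0=1$. Suppose that $\ell+\Pi$ has a finite maximum on $[0,\infty)$, attained only at $k\in(0,k^*)$. Then (1.4) holds as a limit, and for every $h>0$,*

$$\int_0^h|\pi^T_t-\pi_{\gamma(k)}(Y_t)|^2dt\to0\quad\text{in probability.}\tag{2.5}$$

COROLLARY 2.1. *Let $L$ be a loss function with $\log L(x)/\log x\to\gamma<0$ as $x\to\infty$. For any initial capital, the portfolio minimizing the expected loss of undiscounted terminal wealth satisfies (2.5) with $\gamma(k)$ replaced by $\gamma$.*

The corollary applies, for instance, to $L(x)=x^\gamma(1+c\sin\log x)$ with $c$ small. The risk aversion of this loss oscillates forever.

For $\delta\in(0,1)$, let $\mathcal U_\delta$ be the set of loss functions with $\delta\le-xL'(x)/L(x)\le1/\delta$. It contains $U(\infty)-U$ for every utility $U$ with relative risk aversion in $[1+\delta,1+1/\delta]$.

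THEOREM 2.2. *For every $\delta\in(0,1)$ and $h>0$,*

$$\lim_{T\to\infty}\ \sup_{L\in\mathcal U_\delta,\ X_0>0}\ \frac1T\int_0^{T-h}E\int_t^{t+h}|\pi^T_s-\pi_{\gamma_t}(Y_s)|^2ds\,dt=0 .$$

For $0<k<k^*$, define the *remaining required rate* $\kappa$ by

$$(1-s)\kappa'(s)=\kappa(s)-g(\kappa(s)),\qquad\kappa(0)=k.\tag{2.6}$$

By Proposition 2.2(ii), $\kappa$ decreases strictly and reaches zero at

$$s^*=1-\exp\Big(-\int_0^k\frac{dc}{g(c)-c}\Big)\le\frac{k+\Pi(k)-\Pi(0)}{k^*-\Pi(0)}<1.\tag{2.7}$$

Put $\Gamma(s)=\gamma(\kappa(s))$ for $s<s^*$, and $\Gamma(s)=-\infty$ for $s\ge s^*$.

THEOREM 2.3. *Let $0<k<k^*$. Problem (1.1) has a unique solution $X^T$ with $X^T\le e^{kT}$. As $T\to\infty$, the following hold.*

(i) *Its portfolio satisfies (2.5).*

(ii) *In probability,*

$$\frac1T\int_0^T|\pi^T_t-\pi_{\Gamma(t/T)}(Y_t)|^2dt\to0,$$

*and $\inf_{sT\le t\le T}e^{-kT}X^T_t\to1$ for each $s\in(s^*,1)$.*

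(iii) *For each $s<1$, conditionally on the shortfall $\{X^T_T<e^{kT}\}$,*

$$\frac1T\int_0^{sT}|\pi^T_t-\pi_{\gamma(k)}(Y_t)|^2dt\to0\quad\text{in probability.}$$

REMARK 2.1. If $A=0$, then $\Pi(k)=-(\sqrt{k^*}-\sqrt k)^2$ and $s^*=\sqrt{k/k^*}$. At time $sT$ the investor holds the fraction $(s^*-s)^+/(1-s)$ of the growth-optimal portfolio, in agreement with the explicit solution in [14, 3]. In general, (2.6) is computed from the algebraic Riccati equation of [10] and Gaussian integrals.

## 3. Proof of the theorems.

3.1. *Proof of Theorem 2.1 and Corollary 2.1.* The limit (1.4) is Proposition 2.4(i). Take a compact interval $I$ with $\gamma(k)$ in its interior, and let $\sigma$ be the exit time of $\gamma_t$ from $I$, capped at $h$. Proposition 2.5(ii) shows that $P(\sigma=h)\to1$ and gives (2.5).

For the corollary, let $L_T(x)=L(x_0e^{rT}x)$, where $x_0$ is the initial capital. Every subsequence has a further subsequence with a profile $\ell$, and $\ell(\alpha)=\gamma(\alpha+r)$ for $\alpha\ge0$. When $\alpha=r=0$, this uses the polynomial bound on $L$ at zero. The only maximizer of $\ell+\Pi$ is $\chi'(\gamma)$, so the theorem applies. □

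3.2. *Proof of Theorem 2.2.* Take any sequence $T\to\infty$ and $L_T\in\mathcal U_\delta$. By scaling, we may assume $X_0=1$ and $L_T(1)=1$. Along a subsequence there is a profile $\ell$, whose difference quotients lie in $[-1/\delta,-\delta]$. We also have $\gamma_t\in[-1/\delta,-\delta]$ for all $t$, since $-X_TZ_T/u_T$ lies in this interval.

For $s<1$, put

$$S(s,\alpha)=\max_{c\ge\alpha}\Big\{\ell(c)+(1-s)\Pi\Big(\frac{c-\alpha}{1-s}\Big)\Big\},\qquad w(s,\alpha)=S(s,\alpha)-\alpha,$$

and let $\mathcal C(s,\alpha)$ be the set of maximizers. The function $w$ is continuous, and decreasing in $\alpha$. Because of the bounds on the slope of $\ell$, each maximizer satisfies $(c-\alpha)/(1-s)\in(0,k^*)$.

*Step 1: Ordering of the maximizers.* We claim that

$$s<s',\quad w(s',\alpha')\le w(s,\alpha)-k^*(s'-s)\quad\Longrightarrow\quad\max\mathcal C(s,\alpha)\le\min\mathcal C(s',\alpha').\tag{3.1}$$

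Let $c\in\mathcal C(s,\alpha)$, $k=(c-\alpha)/(1-s)$ and $\bar\alpha=\alpha+(s'-s)k$. Since $\Pi\le0$,

$$S(s',\bar\alpha)\ge\ell(c)+(1-s')\Pi(k)\ge S(s,\alpha).$$

As $k<k^*$, it follows that $w(s',\bar\alpha)>w(s',\alpha')$. Hence $\alpha'>\bar\alpha$, and therefore $(x-\alpha')/(1-s')<(x-\alpha)/(1-s)$ for all $x\le c$. For $\alpha'\le c'<c$, optimality of $c$ and strict concavity of $\Pi$ give

$$\ell(c')-\ell(c)\le\int_{c'}^c\Pi'\Big(\frac{x-\alpha}{1-s}\Big)dx<\int_{c'}^c\Pi'\Big(\frac{x-\alpha'}{1-s'}\Big)dx .$$

Thus $c'\notin\mathcal C(s',\alpha')$, which proves (3.1).

*Step 2: The maximizer is unique at almost all times.* Put $\alpha^T(s)=T^{-1}\log X_{sT}$. Proposition 2.5(i), applied on unit intervals, gives $E\int_0^T|\pi|^2dt\le CT$. Hence $\sup_s|\alpha^T(s)|$ is tight. Since $Z_t=-\gamma_tu_t/X_t$, Proposition 2.4(i) and restarting give

$$T^{-1}\log Z_{sT}-w(s,\alpha^T(s))\to0\quad\text{in probability.}$$

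The process $\mathcal E(-\int\nu\cdot dW^2)$ is a supermartingale. So the ergodic theorem for $Y$ gives, for $s<s'$,

$$T^{-1}\log(Z_{s'T}/Z_{sT})\le-k^*(s'-s)+o(1)\quad\text{in probability.}$$

Let $s_1,s_2,\dots$ be uniform on $(0,1)$, independent of each other and of $W$. Pass to a subsequence along which the laws of $(s_i,\alpha^T(s_i))_{i\le j}$ converge for every $j$. Denote the limit variables by $(s_i,\alpha_i)$. They are identically distributed, and each pair, when ordered by time, satisfies the hypothesis of (3.1) almost surely.

The sets $\mathcal C(s_i,\alpha_i)$ are therefore ordered. Those with $|\alpha_i|\le R$ lie in $[-R,R+k^*]$, so at most $(2R+k^*)/\eta$ of them have diameter at least $\eta$. Consequently,

$$j\,P\big(|\alpha_1|\le R,\ \operatorname{diam}\mathcal C(s_1,\alpha_1)\ge\eta\big)\le(2R+k^*)/\eta\qquad\text{for all }j .$$

It follows that $\mathcal C(s_1,\alpha_1)$ is almost surely a single point.

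*Step 3: Conclusion.* Let $\psi_T(s,\alpha,y)$ be the value of $E\int_0^h|\pi_t-\pi_{\gamma_0}(Y_t)|^2dt$ for the problem restarted from $((1-s)T,e^{\alpha T},y)$. Set it equal to zero if $(1-s)T<h$. The quantity in the theorem is $E\psi_T(s_1,\alpha^T(s_1),Y_{s_1T})$.

By Proposition 2.5, $\psi_T\le C(1+|y|^2)$. Moreover, $\psi_T\to0$ along every sequence of arguments for which $y$ is bounded and $(s,\alpha)$ tends to a point with $s<1$ and a unique maximizer. The variables $|Y_t|^2$ are uniformly integrable. Step 2 therefore shows that the expectation tends to zero. □

3.3. *Proof of Theorem 2.3.* Rescale wealth so that the target is $1$ and $X_0=e^{-kT}$. Existence and uniqueness follow from Proposition 2.6.

In Steps 1 and 2, $X$ is optimal for $L^\varepsilon$, with arbitrary $0<\varepsilon=\varepsilon_T\le e^{-T^2}$. Put

$$\kappa_t=-(T-t)^{-1}\log X_t .$$

Consider restarts with $t/T$ bounded away from $1$ and $\kappa_t\to c\in(0,k^*)$. Their profile is $0$ on $(-\infty,c]$ and $-\infty$ on $(c,\infty)$. Thus $c$ is the only maximizer, and $S=\Pi(c)$. At $t=0$, Theorem 2.1 and Proposition 2.4(iii) give the analogues of (i) and (iii), the latter under $\check P$.

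*Step 1: Before $s^*T$.* Fix $s_1<s^*$. Let $\sigma$ be the first time at which $|\kappa_t-\kappa(t/T)|\ge\eta$ or $|Y_t|\ge T^{1/4}$, capped at $s_1T$. For small $\eta$, the process $\kappa_t$ stays in a compact subset of $(0,k^*)$ up to $\sigma$. By Proposition 2.4(ii), $\gamma_t$ then stays in a compact subset of $(-\infty,0)$.

Apply Proposition 2.5 on each unit interval, conditionally on its initial data. The conditional error is at most $C(1+|Y_i|^2)$ on $[i,i+1]$, and it tends to zero uniformly for bounded $Y_i$. Summing gives

$$E\int_0^\sigma|\pi_t-\pi_{\gamma(\kappa_{\lfloor t\rfloor})}(Y_t)|^2dt=o(T).\tag{3.2}$$

Put $H(c,y)=\pi_{\gamma(c)}(y)\cdot\theta(y)-\frac12|\pi_{\gamma(c)}(y)|^2$. Uniformly for $t\le\sigma$, in probability,

$$-(T-t)\kappa_t=-kT+\int_0^tH(\kappa_{\lfloor s\rfloor},Y_s)\,ds+o(T),$$

$$-(T-t)\kappa(t/T)=-kT+\int_0^tH(\kappa(s/T),Y_s)\,ds+o(T).$$

The first line follows from (3.2). The second follows from (2.6) and the ergodic theorem. Locally in $c$, the function $H$ is Lipschitz with constant $C(1+|y|^2)$. Gronwall's inequality gives $\sup_{t\le\sigma}|\kappa_t-\kappa(t/T)|\to0$, and hence $P(\sigma=s_1T)\to1$. Thus, in probability,

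$$\sup_{t\le s_1T}|\kappa_t-\kappa(t/T)|+\frac1T\int_0^{s_1T}|\pi_t-\pi_{\Gamma(t/T)}(Y_t)|^2dt\to0.\tag{3.3}$$

*Step 2: After $s^*T$.* Fix $s_2\in(s^*,1)$ and $\eta\in(0,1/2)$. By (3.3) and Proposition 2.4,

$$T^{-1}\log Z_{s_1T}\to(1-s_1)\{\kappa(s_1)+\Pi(\kappa(s_1))\}.$$

As $s_1\uparrow s^*$, the right side tends to $(1-s^*)\Pi(0)<(1-s_2)\Pi(0)$. Since $Z$ is a supermartingale, there is therefore $c>0$ such that, with probability tending to one,

$$\sup_{t\ge s_2T}Z_t\le e^{T((1-s_2)\Pi(0)-c)}.\tag{3.4}$$

Suppose that $t\ge s_2T$, $X_t\le1-2\eta$ and $|Y_t|\le T^{1/4}$. The value function is convex in wealth, has slope $-Z_t$ at $X_t$, and is at most $C\varepsilon$ at wealth $1$. Hence $Z_t\ge u_t-C\varepsilon$.

The value is nonincreasing in both wealth and horizon. Proposition 2.2(iii), with $k=0$ and $c=(1-\eta)/(1-2\eta)$, therefore gives $u_t\ge e^{(1-s_2)T\Pi(0)-o(T)}$. This is incompatible with (3.4). Consequently,

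$$P\Big(\inf_{t\ge s_2T}X_t\ge1-2\eta\Big)\to1.\tag{3.5}$$

*Step 3: Removing $\varepsilon$.* The sequence $\varepsilon_T$ was arbitrary, so all these convergences are uniform in $0<\varepsilon\le e^{-T^2}$. In each statement about the portfolio, the wealth stays, with high probability, in a compact subinterval of $(0,1)$ that depends on $T$ but not on $\varepsilon$. On that event, the convergence in Proposition 2.6 implies convergence of the portfolios in $L^2(dt)$.

Letting $\varepsilon\to0$ for fixed $T$ therefore gives (i), (iii), (3.3) and (3.5) for the solution $X$ of (1.1). In particular, $P(X_T=1)\to1$.

*Step 4: The portfolio after $s_1T$.* The function $F(x)=x-1-\log x$ is nonnegative and vanishes at $1$. On $\{X_T=1\}$, Itô's formula for $F(X)$ gives

$$\tfrac12\int_{s_1T}^T|\pi|^2dt\le\int_{s_1T}^T(1-X)\,\pi\cdot(\theta\,dt+dW^1).$$

By the exponential martingale inequality, the stochastic integral is at most $\frac18\int_{s_1T}^T|\pi|^2dt+\sqrt T$ with probability tending to one. Using (3.5), we get

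$$\frac1T\int_{s_1T}^T|\pi|^2dt\le\frac8T\int_{s_1T}^T(1-X)^2|\theta|^2dt+o(1)\le16k^*(s_2-s_1+4\eta^2)+o(1).$$

Also, $T^{-1}\int_{s_1T}^T|\pi_{\Gamma(t/T)}(Y_t)|^2dt\le C(s^*-s_1)+o(1)$. Let $s_1,s_2\to s^*$ and $\eta\to0$. Together with (3.3) and (3.5), this proves (ii). □

## 4. Proof of propositions.

4.1. *Complements on the power problem.* We prove Proposition 2.2. Put

$$g_\gamma=\int\big(\pi_\gamma\cdot\theta-\tfrac12|\pi_\gamma|^2\big)\,d\mathfrak m .$$

The stationary form of (2.1) can be written as

$$\mathcal L\xi_\gamma+\gamma\big(\pi_\gamma\cdot\theta-\tfrac12|\pi_\gamma|^2\big)-\chi=-\tfrac12|\mu_\gamma|^2 .$$

Integrate against $\mathfrak m$ and use $\mu_{\gamma,1}=\pi_\gamma-\theta$. This gives

$$\gamma g_\gamma-\chi\le-\tfrac12\int|\pi_\gamma-\theta|^2d\mathfrak m=g_\gamma-k^*.$$

Thus $(1-\gamma)g_\gamma\ge k^*-\chi>0$. In particular $\pi_\gamma\not\equiv0$, and so $\chi'=\frac12\int|\pi_\gamma|^2d\mathfrak m_\gamma>0$.

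Suppose that $\chi''(\gamma)=0$. Then $\Lambda^*D\dot\xi=-(\pi_\gamma,0)$. By Proposition 2.1(iv) and Itô's formula, the wealth generated by $\pi_\gamma(Y)$ satisfies

$$\log X_t=\chi'(\gamma)t-\dot\xi(Y_t)+\dot\xi(y).$$

Under $Q$ the laws of $Y_t$ are tight, by (A2), while $X$ is a nonnegative supermartingale. This is impossible. Part (i) follows, and (ii) is a rearrangement of $(1-\gamma)g_\gamma\ge k^*-\chi$.

For (iii), let $\gamma=\gamma(k)$, with $\gamma(0)=-\infty$. Let $P^\gamma$ be the measure under which $W$ has drift $\mu_\gamma(Y)$, and let $X^\circ$ be the wealth generated by $\pi_\gamma(Y)$. Since $\pi_\gamma=\theta+\mu_{\gamma,1}$, the ratio $X/X^\circ$ is a $P^\gamma$-supermartingale. Hence $P^\gamma(X_T\le cX_T^\circ)\ge1-1/c$.

Because $B_\gamma$ is stable and $|y|^2=o(T)$, the ergodic theorem and Proposition 2.1 give

$$T^{-1}\log X_T^\circ\to k,\qquad T^{-1}\log(dP^\gamma/dP)\to-\Pi(k)$$

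in $P^\gamma$-probability. For $k=0$ we have $X^\circ=1$, and the first bound follows. For $k>0$, apply the argument to $k'<k$ and let $k'\uparrow k$.

Finally, Hölder's inequality with the wealth process of Proposition 2.1(i) gives

$$E(Z_T/Z_0)^{\bar p}\le e^{(1-\bar p)v(0,y)}=e^{(1-\bar p)\chi T+o(T)}.$$

Markov's inequality with $\gamma=\gamma(k)$ proves the second bound for $k<k^*$. For $k\ge k^*$ that bound is trivial. □

4.2. *The forward–backward system.* We prove Proposition 2.3. Let $\phi(z)=\inf_x\{L(x)+xz\}$ and $M=XZ$. Then $\phi$ is $C^1$, $0\le z\phi'\le\phi$, $\phi(Z_T)=\Phi_T$ and $\phi'(Z_T)=X_T$.

The growth of $L$ at zero gives $\phi(z)\le C(1+z^{N/(N+1)})$. Hence $\Phi_T$, $u_T$ and $M_T$ belong to $L^{1+1/N}(P)$. In particular, $\widehat P$ and $\check P$ have finite entropy relative to $P$. Write $du=u\,\check\mu\cdot dW$, and note that $dM=M(\pi-\theta,-\nu)\cdot dW$.

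*Step 1: Perturbation of the noise.* Let $f$ be a bounded progressive $\mathbb R^{m+n}$-valued process. Solve $\dot\Delta=G\Delta+\Lambda f$ with $\Delta_0=0$, and put $\psi=f-(\Theta\Delta,0)$. Then $\dot\Delta=B\Delta+\Lambda\psi$.

Under $dP'=\mathcal E(-\varepsilon\int\psi\cdot dW)_T\,dP$, the process $W'=W+\varepsilon\int\psi\,dt$ is a Brownian motion. The factor it drives is $Y+\varepsilon\Delta$. In this market, let $Z'$ be the deflator with $Z'_0=Z_0$ and integrand $\nu-\varepsilon f_2$. A direct computation gives

$$Z'_T=Z_T\,e^{-\varepsilon J-\varepsilon^2J'},\qquad J=\int_0^T\big(\Theta\Delta\cdot dW^1-f_2\cdot dW^2+\theta\cdot f_1\,dt\big),$$

where $J'$ is bounded. If $X'$ is the optimal wealth in the market driven by $W'$, then

$$E'\phi(Z'_T)\le E'[L(X'_T)+X'_TZ'_T]\le\Phi_0,$$

with equality at $\varepsilon=0$. We may differentiate at $\varepsilon=0$, because $J$ has all exponential moments and $z\phi'\le\phi$. We obtain

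$$0=E\Big[\Phi_T\int_0^T\psi\cdot dW+M_TJ\Big]=E\int_0^T\big(u\,\check\mu\cdot\psi+M\pi\cdot f_1\big)\,dt .$$

The definition of $q$ says that

$$q_t=\check E_t\int_t^Te^{(s-t)G^*}\Theta^*\check\mu_{1,s}\,ds.\tag{4.1}$$

By Fubini's theorem, $E\int u\,\check\mu_1\cdot\Theta\Delta\,dt=E\int u\,\Lambda^*q\cdot f\,dt$. Since $f$ is arbitrary,

$$\check\mu=\Lambda^*q+(\gamma_t\pi,0).$$

Now $u=(1-p)\Phi$ and $M=p\Phi$. These give $\check\mu=\mu-\omega$, where $\omega=\rho/(1-p)$, and $\pi-\theta=\mu_1+\rho_1/p$. The identities (2.3) follow. We also obtain

$$\check\mu=\Lambda^*q-\big(p(\theta+\Lambda_1^*q)+\omega_1,\,0\big).\tag{4.2}$$

*Step 2: An a priori estimate.* The process $1-\gamma_t=\Phi_t/u_t\ge1$ is a $\check P$-martingale with volatility $\omega$. By localization and Fatou's lemma,

$$\tfrac12\check E\int_0^t|\omega|^2ds\le\log(1-\gamma_0)-\check E\log(1-\gamma_t).\tag{4.3}$$

For small $\lambda>0$, write $\|f\|^2=\check E\int_0^Te^{-\lambda t}|f_t|^2dt$. Under $\check P$ the factor has drift $b+BY+\Lambda\check\mu$. By (4.1),

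$$dq=-(G^*q+\Theta^*\check\mu_1)\,dt+\Xi\,(dW-\check\mu\,dt),\qquad q_T=0,$$

for some process $\Xi$. Since $B$ and $G$ are stable, Young's inequality and Itô's formula for $e^{-\lambda t}|q_t|^2$ give

$$\|Y\|\le C(\|\check\mu\|+|y|+\lambda^{-1/2}),\qquad |q_0|+\|q\|+\|\Xi\|\le C\|\check\mu\|,\tag{4.4}$$

with $C$ independent of $\lambda$. All these norms are finite, because $\check P$ has finite entropy.

By (4.2), the $\check P$-drift of $q\cdot Y$ is

$$p|\theta|^2+(1-p)|\Lambda_1^*q|^2+|\Lambda_2^*q|^2+O\big((1+|\omega|)(1+|Y|+|q|)+|\Xi|\big).$$

By convexity and (4.2), the first three terms sum to at least $|\check\mu+(\omega_1,0)|^2$. Itô's formula for $e^{-\lambda t}q_t\cdot Y_t$ therefore gives

$$\tfrac12\|\check\mu\|^2\le\|\omega\|^2+|q_0||y|+\lambda\|q\|\|Y\|+C(\lambda^{-1/2}+\|\omega\|)(\lambda^{-1/2}+\|Y\|+\|q\|+\|\Xi\|).$$

Insert (4.4). For every sufficiently small $\lambda$, we conclude that

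$$|q_0|+\|q\|+\|Y\|+\|\check\mu\|\le C_\lambda(1+|y|+\|\omega\|).\tag{4.5}$$

Together with (4.3), this proves the proposition. □

4.3. *Concentration of the deflator.* We begin the proof of Proposition 2.4. Monotonicity and left-continuity give $\limsup T^{-1}\log L_T(e^{\alpha T})\le\ell(\alpha)$ for every $\alpha$.

For $0<k'<k$ we have $u_0\ge L_T(2e^{k'T})P(X_T\le2e^{k'T})$. Apply Proposition 2.2(iii) and let $k'\uparrow k$. This gives

$$\Phi_0\ge u_0\ge e^{ST-o(T)}.\tag{4.6}$$

Put $\zeta=T^{-1}\log(Z_T/Z_0)$. Convexity of the value function gives $Z_0\le2L_T(1/2)\le e^{CT}$. With $\beta=1/(2N+2)$, the bound on $L_T$ gives

$$\phi(z)\le3e^{NT}(z^{2\beta}+z^{1-2\beta}).$$

Since $E(Z_T/Z_0)^c\le1$ for $0<c<1$, we get $\widehat Ee^{\beta T|\zeta|}\le e^{CT}$. Thus $\zeta$ is bounded in $L^2(\widehat P)$.

The function $\zeta(c)=-c-\Pi(c)$ decreases continuously from $\zeta(0)$ to $-\infty$. Define $K\ge0$ by $\zeta(K)=\min\{\zeta,\zeta(0)\}$. Then $K$ is tight under $\widehat P$, and Proposition 2.2(iii) gives $P(K\le c)\le e^{T\Pi(c)+o(T)}$ for $c>0$.

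Fix $c\ge0$ and $\alpha<c$, and use

$$\Phi_T\le L_T(e^{\alpha T})+e^{\alpha T}Z_T.\tag{4.7}$$

For small $\eta$, the expectation of the last term on $\{|K-c|<\eta\}$ is $o(Z_0)$. If $c=0$, this is clear since $\alpha<0$. If $c>0$, that expectation is at most

$$Z_0\exp\big(T\{\alpha+\zeta(c-\eta)+\Pi(c+\eta)\}+o(T)\big),$$

and the expression in braces tends to $\alpha-c<0$ as $\eta\to0$. Since $Z_0\le\Phi_0$, we obtain

$$\widehat P(|K-c|<\eta)\le o(1)+\Phi_0^{-1}L_T(e^{\alpha T})\,e^{T\Pi(c+\eta)+o(T)}.\tag{4.8}$$

As $\alpha\uparrow c$ and $\eta\downarrow0$, the sum $\ell(\alpha)+\Pi(c+\eta)$ tends to $\ell(c)+\Pi(c)\le S$. If $T^{-1}\log\Phi_0$ stayed above $S$ by a fixed amount along a subsequence, every $c$ would have a neighborhood of vanishing probability. This contradicts tightness. With (4.6), part (i) follows.

From now on, $k$ is the only maximizer. By (4.6) and (4.8), $K\to k$ in $\widehat P$-probability. Hence $\widehat E|\zeta-\zeta(k)|\to0$. Taking $\alpha=k$ in (4.7) gives

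$$T^{-1}\log(\Phi_T/\Phi_0)\le-\Pi(k)+|\zeta-\zeta(k)|+o(1).$$

Therefore

$$\tfrac12\widehat E\int_0^T|\mu|^2dt=\widehat E\log(\Phi_T/\Phi_0)\le-T\Pi(k)+o(T).\tag{4.9}$$

Under $\widehat P$, the process $Z/\Phi$ is a positive local martingale with volatility $-(\theta,\nu)-\mu$. Localization and Jensen's inequality give

$$\tfrac12\widehat E\int_0^T|\theta+\mu_1|^2dt\le\widehat E\log(\Phi_T/\Phi_0)-T\widehat E\zeta\le kT+o(T).\tag{4.10}$$

4.4. *Identification of the risk parameter.* We complete the proof of Proposition 2.4. Let $\gamma=\gamma(k)$, and let $v$ be as in Proposition 2.1(i). Put

$$\bar n=\theta+\Lambda_1^*Dv,\qquad\bar\mu=\Lambda^*Dv-(\bar p\,\bar n,0).$$

Differentiating (2.1) in $y$ gives

$$\partial_tDv+D^2v\,(b+By+\Lambda\bar\mu)=-G^*Dv-\Theta^*\bar\mu_1.\tag{4.11}$$

The same identity holds for $\xi_\gamma$ and $\mu_\gamma$.

*Step 1: The drift under $\widehat P$.* Completing the square in (2.1), we have for every vector $\mu$

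$$\tfrac12|\mu|^2-\tfrac\gamma2|\theta+\mu_1|^2-(\partial_tv+\mathcal Lv+\Lambda\mu\cdot Dv)=\tfrac{1-\gamma}2|\mu_1-\bar\mu_1|^2+\tfrac12|\mu_2-\bar\mu_2|^2 .$$

Integrate this along the process under $\widehat P$. By Itô's formula, the term in parentheses integrates to $-v(0,y)=-T\chi(\gamma)+o(T)$. Using (4.9) and (4.10), we find

$$\tfrac12\widehat E\int_0^T|\mu-\bar\mu|^2dt\le T\{-\Pi(k)-\gamma k+\chi(\gamma)\}+o(T)=o(T).\tag{4.12}$$

*Step 2: The martingale $p$ barely moves.* Since $p$ takes values in $(0,1)$, we have $\widehat E\int_0^T|\rho|^2dt\le1$. Rewriting (4.1) under $\widehat P$ gives

$$(1-p_t)q_t=\widehat E_t\int_t^Te^{(s-t)G^*}\Theta^*\big((1-p)\mu_1-\rho_1\big)\,ds .$$

Let $e_t=(1-p_t)(q_t-Dv(t,Y_t))$. Then $e_T=0$, and by (4.11) the $\widehat P$-drift of $e$ is $-G^*e+O(|\mu-\bar\mu|+|\rho|)$. Since $G$ is stable, (4.12) gives $\widehat E\int_0^T|e|^2dt=o(T)$.

By (2.3),

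$$\mu_1-\bar\mu_1=\Lambda_1^*e-(p-\bar p)\,\bar n .$$

Hence

$$\widehat E\int_0^T(p_t-\bar p)^2|\bar n|^2dt=o(T).\tag{4.13}$$

Fix $s<1$. Stability of $B$ and (4.9) give $\widehat E\int_0^T|Y|^2dt=O(T)$. By Proposition 2.1(ii), we may therefore replace $\bar\mu$ by $\mu_\gamma(Y)$ in (4.12), and $\bar n$ by $(1-\gamma)\pi_\gamma(Y)$ in (4.13), when integrating over $[0,sT]$.

Let $\tilde Y$ start at $0$ and solve

$$d\tilde Y=(b+B\tilde Y+\Lambda\mu_\gamma(\tilde Y))\,dt+\Lambda(dW-\mu\,dt).$$

Stability of $B_\gamma$ gives $\widehat E\int_0^{sT}|Y-\tilde Y|^2dt=o(T)$. So, at a time chosen uniformly in $[0,sT]$, the $\widehat P$-law of $Y$ converges to $\mathfrak m_\gamma$.

The affine function $\pi_\gamma$ is not identically zero, so it is nonzero $\mathfrak m_\gamma$-almost everywhere. Thus (4.13) implies $\widehat E\int_0^{sT}(p_t-\bar p)^2dt=o(T)$. The function $t\mapsto\widehat E(p_t-\bar p)^2$ is nondecreasing, and $s<1$ is arbitrary. By Doob's inequality,

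$$\widehat E\sup_{t\le sT}(p_t-\bar p)^2\to0\qquad\text{for every }s<1.\tag{4.14}$$

In particular, $\gamma_0\to\gamma$. The density $d\check P/d\widehat P=(1-p_T)/(1-p_0)$ is then bounded, so convergence in $\widehat P$-probability implies convergence in $\check P$-probability.

By (2.3),

$$\pi-\pi_\gamma(Y)=(\mu-\mu_\gamma(Y))_1+\rho_1/p .$$

This gives the first convergence in (iii). The $\widehat P$-drift of $\log X$ is $\pi\cdot(\theta+\mu_1)-\frac12|\pi|^2$. Up to an error with integral $o(T)$, it equals $\frac12|\pi_\gamma(\tilde Y)|^2$, whose stationary mean is $k$. This gives the second convergence.

*Step 3: The initial value of $q$.* By (4.14), (4.3) at $t=T/2$ and Fatou's lemma, $\check E\int_0^{T/2}|\omega|^2dt\to0$. Also, $\check E\int_0^T|\omega|^2dt$ is bounded. Hence

$$\|\omega\|+\|p-\bar p\|\to0$$

for every fixed $\lambda>0$.

Let $d_t=q_t-D\xi_\gamma(Y_t)$. By (4.2),

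$$\check\mu-\mu_\gamma(Y)=\big((1-\bar p)\Lambda_1^*d,\ \Lambda_2^*d\big)-\big((p-\bar p)(\theta+\Lambda_1^*q)+\omega_1,\ 0\big).$$

Using (4.1) and (4.11), and the identity

$$B_\gamma=G+(1-\bar p)\Lambda_1\Theta+\big((1-\bar p)\Lambda_1\Lambda_1^*+\Lambda_2\Lambda_2^*\big)D^2\xi_\gamma,$$

we find that the $\check P$-drift of $d$ is

$$-B_\gamma^*d+O\big(|p-\bar p|(1+|Y|+|q|)+|\omega|\big).$$

Choose $\lambda$ so small that (4.5) holds and $|e^{tB_\gamma}|\le Ce^{-\lambda t}$. Variation of constants and the Cauchy–Schwarz inequality give

$$|d_0|\le Ce^{-\lambda T}\check E(1+|Y_T|)+C\|p-\bar p\|\,\big\|1+|Y|+|q|\big\|+C\|\omega\| .$$

Stability of $B$ gives $\check E|Y_T|\le C(1+|y|+e^{\lambda T/2}\|\check\mu\|)$. By (4.5), the right side above is therefore $o(1+|y|)$. This proves (ii). □

4.5. *Return to the original probability.* We prove Proposition 2.5. Before $\sigma$, Proposition 2.3 and restarting give

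$$|q|\le C(1+|Y|),\qquad |\mu|+|\pi|\le C(1+|Y|+|\rho|).$$

Suppose that $|p-c|\le\eta\le1$ on a stochastic interval contained in $[0,\sigma]$, where $c$ is a constant. For a large constant $R$, (2.2) shows that the $P$-drift of $\cosh(R(p-c))-1$ is at least

$$|\rho|^2-C\eta|\rho|(1+|Y|)\ge\tfrac12|\rho|^2-C\eta^2(1+|Y|^2).$$

The function itself lies between $0$ and $C\eta^2$. Hence, conditionally on the past at the start $\tau$ of the interval, the expected integral of $|\rho|^2$ over the interval is at most $C\eta^2(1+|Y_\tau|^2)$. Taking $c=0$ and $\eta=1$ proves (i), together with its conditional version.

For (ii), let $\tau$ be the first time at which $|\log X_t|\ge\sqrt T$ or $|Y_t|\ge T^{1/4}$, capped at $h$. Restarting before $\tau$ does not change the profile. Proposition 2.4(ii) therefore gives numbers $\eta_T\to0$ such that

$$|p_t-\bar p|\le\eta_T,\qquad|q_t-D\xi_\gamma(Y_t)|\le\eta_T(1+|Y_t|)\qquad(t<\tau).$$

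The preceding estimate, with $\tau$ in place of $\sigma$, yields $E\int_0^\tau|\rho|^2dt\to0$. By (2.4),

$$E\int_0^\tau|\pi-\pi_\gamma(Y)|^2dt\to0 .$$

In particular $\sup_{t\le\tau}|\log X_t|$ is tight, so $P(\tau<h)\to0$. By the conditional version of (i), the contribution of $[\tau,\sigma]$ is at most

$$CE\Big[1+\sup_{t\le h}|Y_t|^2;\ \tau<h\Big],$$

which tends to zero. □

4.6. *Existence and approximation of the minimizer.* We prove Proposition 2.6. The terminal values of $[0,1]$-valued wealth processes with given $X_0$ form a closed bounded convex subset of $L^2(Q)$. On this set $EX_T$ is weakly continuous, so it has a maximizer $X$.

Itô's formula for $X^2$ gives $E\int_0^T|\varphi|^2dt<\infty$. By martingale convergence, $E_t\int_t^T|\varphi|^2ds\to0$ almost surely as $t\uparrow T$. The Cauchy–Schwarz inequality then gives

$$E_tX_T-X_t=E_t\int_t^T\varphi\cdot\theta\,ds=o(\sqrt{T-t})\quad\text{a.s.}\tag{4.15}$$

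Now consider a state $(x',y')$ with time $h$ remaining. Hold $\varphi=\theta(y')/\sqrt h$ until the wealth leaves $(0,1)$. Let $(h,x',y')\to(0,x,y)$, where $0<x<1$ and $\theta(y)\ne0$. By Brownian scaling, the expected gain divided by $\sqrt h$ tends to

$$|\theta(y)|^2E[\tau\wedge1]>0,$$

where $\tau$ is the exit time of $x+\theta(y)\cdot W^1$ from $(0,1)$. The continuation of $X$ is optimal, so (4.15) forces $X_T\in\{0,1\}$ or $\theta(Y_T)=0$. The second event is null by (A3) and (A4).

Every maximizer therefore has terminal value in $\{0,1\}$. The average of two maximizers is again a maximizer, so $X$ is unique. For every competitor $X'$ we have $P(X'_T<1)\ge E(1-X'_T)$, with equality for $X$. Thus $X$ is also the unique minimizer of the shortfall probability. This probability is positive, since $E^QX_T=X_0<1$.

Finally, let $\tilde X^\varepsilon$ be $X^\varepsilon$ stopped on reaching $1$. Then

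$$E(1-\tilde X^\varepsilon_T)\le EL^\varepsilon(X^\varepsilon_T)\le E(1-X_T)+C\varepsilon.\tag{4.16}$$

Every weak limit of $\tilde X^\varepsilon_T$ is therefore a maximizer, and so equals $X_T$. Variables with values in $[0,1]$ that converge weakly to an indicator converge strongly. Hence $\tilde X^\varepsilon_T\to X_T$ in $L^2(Q)$.

Since $L^\varepsilon(X^\varepsilon_T)\ge1-\tilde X^\varepsilon_T$, (4.16) also gives $L^\varepsilon(X^\varepsilon_T)\to1_{\{X_T<1\}}$ in $L^1(P)$. This is the convergence of $\check P$. □

## REFERENCES

[1] BIELECKI, T. R. and PLISKA, S. R. (1999). Risk-sensitive dynamic asset management. *Appl. Math. Optim.* **39** 337–360.

[2] BISMUT, J.-M. (1981). Martingales, the Malliavin calculus and hypoellipticity under general Hörmander's conditions. *Z. Wahrsch. Verw. Gebiete* **56** 469–505.

[3] BROWNE, S. (1999). Reaching goals by a deadline: Digital options and continuous-time active portfolio management. *Adv. in Appl. Probab.* **31** 551–577.

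[4] CSISZÁR, I. (1984). Sanov property, generalized I-projection and a conditional limit theorem. *Ann. Probab.* **12** 768–793.

[5] DYBVIG, P. H., ROGERS, L. C. G. and BACK, K. (1999). Portfolio turnpikes. *Rev. Financ. Stud.* **12** 165–195.

[6] FLEMING, W. H. and SHEU, S.-J. (2000). Risk-sensitive control and an optimal investment model. *Math. Finance* **10** 197–213.

[7] FÖLLMER, H. and LEUKERT, P. (1999). Quantile hedging. *Finance Stoch.* **3** 251–273.

[8] GUASONI, P., KARDARAS, C., ROBERTSON, S. and XING, H. (2014). Abstract, classic, and explicit turnpikes. *Finance Stoch.* **18** 75–114.

[9] HAKANSSON, N. H. (1974). Convergence to isoelastic utility and policy in multiperiod portfolio choice. *J. Financial Economics* **1** 201–224.

[10] HATA, H., NAGAI, H. and SHEU, S.-J. (2010). Asymptotics of the probability minimizing a "down-side" risk. *Ann. Appl. Probab.* **20** 52–89.

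[11] HU, Y. and PENG, S. (1995). Solution of forward–backward stochastic differential equations. *Probab. Theory Related Fields* **103** 273–283.

[12] HUBERMAN, G. and ROSS, S. (1983). Portfolio turnpike theorems, risk aversion, and regularly varying utility functions. *Econometrica* **51** 1345–1361.

[13] KRAMKOV, D. and SCHACHERMAYER, W. (1999). The asymptotic elasticity of utility functions and optimal investment in incomplete markets. *Ann. Appl. Probab.* **9** 904–950.

[14] KULLDORFF, M. (1993). Optimal control of favorable games with a time limit. *SIAM J. Control Optim.* **31** 52–69.

[15] KURODA, K. and NAGAI, H. (2002). Risk-sensitive portfolio optimization on infinite time horizon. *Stoch. Stoch. Rep.* **73** 309–331.

[16] LIANG, G., STRUB, M. S., WANG, Y. and YANG, Z. (2026). Optimal investment to reach a financial goal: A stochastic control framework. arXiv:2610.10046.

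[17] NAGAI, H. (2012). Downside risk minimization via a large deviations approach. *Ann. Appl. Probab.* **22** 608–669.

[18] PHAM, H. (2003). A large deviations approach to optimal long term investment. *Finance Stoch.* **7** 169–195.

[19] PUHALSKII, A. A. (2016). On long term investment optimality. arXiv:1609.00587.

[20] PUHALSKII, A. A. and STUTZER, M. J. (2016). On minimising a portfolio's shortfall probability. arXiv:1602.02192.

[21] ROBERTSON, S. and XING, H. (2017). Long-term optimal investment in matrix valued factor models. *SIAM J. Financial Math.* **8** 400–434.

[22] STUTZER, M. (2003). Portfolio choice with endogenous utility: A large deviations approach. *J. Econometrics* **116** 365–386.
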